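\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\def\L{\mathcal{L}}
\def\P{\mathcal{P}}
\def\G{\mathcal{G}}
\def\Gf{\mathcal{G}_f}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\K{\mathbb K}
\def\htau{\widehat\tau}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{IntroTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Interval maps and graph C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L35; Secondary 46L80, 37E05}
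\keywords{interval map, piecewise monotonic, graph C*-algebra, renormalization, interval translation map}

\begin{abstract}
Deaconu and Shultz attached a C*-algebra $O_\tau$ to each piecewise monotonic map $\tau$ of $[0,1]$, and showed that it is a classifiable Kirchberg algebra when $\tau$ is transitive and not essentially injective. We drop these hypotheses. For arbitrary $\tau$ we give necessary and sufficient dynamical conditions for $O_\tau$ to be a graph C*-algebra, and for it to be Morita equivalent to one. For continuous maps, including infinitely renormalizable ones, the latter holds iff $\tau$ has no homtervals. As consequences we obtain a classification by filtered K-theory, and a bound on nuclear dimension, for non-simple algebras of non-Markov maps.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}
In \cite{DS}, Deaconu and Shultz associate a C*-algebra $O_\tau$ with a piecewise monotonic map $\tau$ of the unit interval. Their classification theorem \cite[\S9]{DS} says that if $\tau$ is transitive and not essentially injective, then $O_\tau$ is a Kirchberg algebra in the UCT class, and so is determined by its K-theory.

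Without transitivity the picture is quite different, even in the quadratic family. An isolated periodic orbit contributes a subquotient Morita equivalent to $C(\T)$, so $O_\tau$ need not be purely infinite or of real rank zero. An infinitely renormalizable map gives infinitely many such subquotients. The abstract classification theorems do not reach algebras of this kind. Graph C*-algebras show the same mixture of behavior, and the unital ones have been classified by Eilers, Restorff, Ruiz and S\o rensen \cite{ERRS}. A Markov map comes with a graph, but a map with an infinite critical orbit has no finite Markov partition. We will determine exactly when $O_\tau$ is nevertheless a graph algebra.

\subsection*{Construction}
Splitting each point in the generalized orbit of the partition points of $\tau$ into two gives a compact ordered space $X$, on which $\tau$ induces a local homeomorphism $\sigma$. Then $O_\tau=C^*(X,\sigma)$ is the C*-algebra of the groupoid
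$$\{(x,i-j,y)\mid \sigma^ix=\sigma^jy\}.$$
A \emph{homterval} is an interval on which every iterate of $\tau$ is a homeomorphism.

A set $O\subset X$ is \emph{invariant} if $\sigma^{-1}O=O$. A \emph{trap} is a clopen set $U$ with $\sigma U\subset U$, and its \emph{basin} is $O(U)=\bigcup_k\sigma^{-k}U$. If $U'\subset U$ are traps, the compact set
$$\Sigma=U\setminus O(U')$$
of points that stay in $U\setminus U'$ forever is a \emph{section}. A \emph{layer} is a nonempty section with no open invariant subsets, relative to $\sigma|_\Sigma$, other than $\emptyset$ and itself. A layer is \emph{invertible} if it is infinite and $\sigma$ restricts to a homeomorphism of it. For example, an irrational rotation has an invertible layer.

\subsection*{Summary of results}
Let $r(\tau)$ be the number of infinite forward orbits of one-sided limits of $\tau$ at partition points, where orbits that merge are counted once. Our main result makes no assumption on $\tau$.

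\begin{IntroTheorem}[Thm.~\ref{main}]
Let $\tau$ be piecewise monotonic.
\begin{enumerate}
\item $O_\tau$ is Morita equivalent to a graph C*-algebra iff $\tau$ has no homtervals and no invertible layer.
\item $O_\tau$ is isomorphic to a graph C*-algebra iff $\tau$ has no homtervals, $X$ has only finitely many open invariant subsets, and every layer contains a periodic point.
\item $O_\tau$ is a Cuntz--Krieger algebra iff $\tau$ has no homtervals and $r(\tau)=0$.
\end{enumerate}
\end{IntroTheorem}

For continuous maps the conditions on layers are automatic.

\begin{IntroTheorem}[Thm.~\ref{cont}]
If $\tau$ is continuous, then $O_\tau$ is Morita equivalent to a graph C*-algebra iff $\tau$ has no homtervals. It is isomorphic to one iff, in addition, $X$ has only finitely many open invariant subsets.
\end{IntroTheorem}

The algebras in (2) are therefore classified by ordered filtered K-theory, and those in (1) have nuclear dimension at most two (Corollary~\ref{cons}). We do not classify the algebras that satisfy (1) but not (2).

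Two of the ingredients complete results of \cite{DS}. The first needs neither surjectivity nor the absence of homtervals.

\begin{IntroTheorem}[Prop.~\ref{K}]
The K-groups of $O_\tau$ are the cokernel and kernel of a finite integer matrix, and
$\rank K_0(O_\tau)-\rank K_1(O_\tau)=r(\tau)$.
\end{IntroTheorem}

The second describes the building blocks. Its last case cannot occur for a layer on which $\sigma$ is surjective, but it does occur for interval translation maps (Example~\ref{itm}).

\begin{IntroTheorem}[Prop.~\ref{layer}]
Suppose $\tau$ has no homtervals. An infinite layer with a periodic point gives a Kirchberg algebra. A layer without periodic points either contains an invertible layer or gives a simple AF-algebra.
\end{IntroTheorem}

The main theorem is proved by locating a subalgebra of $O_\tau$, called a \emph{cap}, that records the dynamics outside a trap and replaces the trap by finitely many sinks. Graphs for the cap and for the trap can be joined at these sinks. This handles finitely many layers. For an infinite chain of layers we show that, after a small perturbation, the generators lie in a cap that is a graph algebra.

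\subsection*{Related work}
Markov maps were identified with Cuntz--Krieger algebras in \cite[\S11]{DS}, and Markov maps with escape sets were related to relative graph algebras in \cite{CMP}. Bentmann \cite{Ben} characterized the purely infinite Cuntz--Krieger algebras abstractly. His theorem requires $K_0$ and $K_1$ to have equal rank, which here forces $r(\tau)=0$. Eilers, Gabe, Katsura, Ruiz and Tomforde \cite{EGKRT} decided when an extension of two simple graph algebras is a graph algebra, and stated a conjecture for unital extensions with finitely many ideals. We know of no earlier result that identifies $O_\tau$ with a graph algebra for general non-transitive, non-Markov maps.

Several ideas below come from elsewhere. Proposition~\ref{traps} is in the spirit of Hofbauer's structure theory \cite{Hof}, as used for transitive maps by Shultz \cite{Shu}. The matrix in Proposition~\ref{K} is a relative of the kneading matrix \cite{MT}, and for surjective maps finite generation of $K_0$ also follows from \cite[\S6]{Shu}. Changing one part of a graph algebra at a time recalls the localization trick of Cuntz and R\o rdam used in \cite{ERRS}. Lemma~\ref{ext} is a variant of Tomforde's realization of Ext classes by sinks \cite{Tom}. The perturbation in Proposition~\ref{berg} is a form of Berg's technique \cite{Berg}, which Putnam \cite{Put} applied to Cantor minimal systems. Bounds on dynamic asymptotic dimension like the one in Proposition~\ref{layer} appear in \cite{Bon,Wei}.

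\section{Invariant sets of piecewise monotonic maps}\label{S2}

We recall some facts from \cite[\S\S2, 6]{DS} and \cite[\S2]{Shu}. Let $C=\{a_0,\dots,a_n\}$ be the partition associated with $\tau$, and let $\htau(x)$ be the set of one-sided limits of $\tau$ at $x$. Let $\Delta$ be the smallest set that contains $C$ and is closed under $\htau$ and $\htau^{-1}$. The space $X$ is $[0,1]$ with each $x\in\Delta\setminus\{0,1\}$ replaced by two points $x^-<x^+$, and $\pi:X\to[0,1]$ is the collapse map. It is homeomorphic to a compact subset of $\R$ without isolated points. Its clopen sets are the finite unions of intervals $[a^+,b^-]$ with $a,b\in\Delta$. The map $\sigma$ takes each \emph{branch} $[a_{i-1}^+,a_i^-]$ monotonically and homeomorphically onto a clopen interval. Finally, $X$ is totally disconnected iff $\tau$ has no homtervals.

\emph{In Sections \ref{S2}--\ref{S7} we assume that $\tau$ has no homtervals, unless we say otherwise.} Then two points with the same itinerary through the branches have the same image under $\pi$. In particular, there are finitely many periodic points of each period.

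\begin{lemma}\label{nbhd}
Let $F\subset X$ be finite with $\sigma F\subset F$. There are arbitrarily small clopen neighborhoods $N$ of $F$ such that the sets $N_k=\bigcap_{j\le k}\sigma^{-j}N$ decrease to $F$. If $F$ is a periodic orbit, then $\sigma$ maps $N_{k+1}$ homeomorphically onto $N_k$ for large $k$.
\end{lemma}

\begin{proof}
Let $N$ be a union of disjoint clopen intervals $N(e)\ni e$, for $e\in F$, each contained in a branch. Take them so small that $N(e)\cap\pi^{-1}\pi(e)=\{e\}$, and $\sigma N(e)$ misses $N(e')$ for $e'\ne\sigma e$. A point of $N(e)$ whose orbit stays in $N$ has the itinerary of $e$, so equals $e$. If $F$ is a periodic orbit and $N$ is small, then $\sigma$ is injective on $N$, and $\sigma N_{k+1}=\sigma N\cap N_k=N_k$ for large $k$.
\end{proof}

\begin{proposition}\label{traps}
\begin{enumerate}
\item If $K$ is clopen, then $\bigcup_{k\ge0}\sigma^kK$ is a trap.
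\item Every open invariant set is the basin of a trap. Hence increasing sequences of open invariant sets are eventually constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V$ be open with $\sigma V\subset V$, and call its maximal convex subsets \emph{blocks}. Blocks are open, hence infinite. Call a block \emph{critical} if it contains an endpoint of a branch. A non-critical block is mapped into a single block. Repeating this we must reach a critical block, since otherwise all points of the first block have the same itinerary. The image of a critical block meets finitely many blocks. It follows that any finite family of blocks is contained in a finite family whose union is forward invariant.

(1) By the above, $V=\bigcup\sigma^kK$ has finitely many blocks, so $F=\overline V\setminus V$ is finite. We have $\overline V=K\cup\sigma\overline V$, so each point of $F$ has a preimage in $\overline V$, and every such preimage lies in $F$. Thus $\sigma$ permutes $F$, and $\sigma^{-1}F\cap\overline V=F$. Choose $N$ as in Lemma~\ref{nbhd}, disjoint from $K$. By compactness, $\sigma^{-1}N_k\cap\overline V\subset N$ for some $k$, and so $\sigma^{-1}N_k\cap\overline V\subset N_k$. By induction $N_k$ misses every $\sigma^jK$. Since $N_k$ is a neighborhood of $F$, it follows that $F=\emptyset$.

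(2) Let $O$ be open and invariant. Let $V$ be a forward invariant finite union of blocks of $O$ that includes the critical ones. Every orbit in $O$ enters $V$. The finite set $F=\overline V\setminus V$ equals $\overline V\setminus O$, so $\sigma F\subset F$. With $N$ as in Lemma~\ref{nbhd}, every orbit in $V$ meets the clopen set $K=V\setminus N=\overline V\setminus N$. So $O$ is the basin of the trap $\bigcup\sigma^kK$. The last claim follows from compactness of traps.
\end{proof}

Let $\Sigma=U\setminus O(U')$ be a section. For $K\subset U$ we have $\sigma(K\cap\Sigma)=\sigma K\cap\Sigma$, so $\sigma$ restricts to a local homeomorphism of $\Sigma$. Traps, basins and invariant sets of $\Sigma$ are defined using this restriction. Its open invariant sets are the intersections with $\Sigma$ of those of $X$. By Proposition~\ref{traps}, its traps are the intersections with $\Sigma$ of the traps between $U'$ and $U$. So Lemma~\ref{nbhd} and Proposition~\ref{traps} hold in $\Sigma$, and every section of $\Sigma$ is a section of $X$. For $K\subset\Sigma$ open, $O(K)$ denotes the smallest open invariant subset of $\Sigma$ containing $K$.

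We write $C^*(\Sigma)$ for $C^*(\Sigma,\sigma)$, and identify clopen sets with projections. The groupoid is amenable \cite{Ren}, so $C^*(\Sigma)$ is nuclear and satisfies the UCT \cite{Tu}. An open invariant set $O$ generates an ideal $I(O)$, with quotient $C^*(\Sigma\setminus O)$. If $W$ is a trap, then $C^*(W)$ is a full corner of $I(O(W))$. If $\Sigma$ has no isolated points, then the countable set of eventually periodic points has empty interior, so every nonzero ideal contains some $I(O)\neq0$.

If $\sigma$ is injective on the clopen set $K$, let $s_K$ be the characteristic function of $\{(x,1,\sigma x)\mid x\in K\}$. Then $s_Ks_K^*=K$ and $s_K^*s_K=\sigma K$. For a word $\mu=K_1\cdots K_j$ we put $s_\mu=s_{K_1}\cdots s_{K_j}$.

\begin{lemma}\label{marker}
Let $U$ be a trap in a section, with no periodic points of period at most $\ell$. There is a clopen set $W\subset U$ such that $W,\sigma^{-1}W,\dots,\sigma^{-\ell}W$ are disjoint, and every orbit in $U$ enters $W$ within a bounded time.
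\end{lemma}

\begin{proof}
A partition of small mesh gives a continuous $c:U\to\{1,\dots,k\}$ with $c(x)\ne c(\sigma^jx)$ for $1\le j\le\ell$. Let
$$W=\{x\in U\mid c(\sigma^\ell x)>c(\sigma^jx)\text{ for }0\le j\le2\ell,\ j\neq\ell\}.$$
Two visits to $W$ are more than $\ell$ steps apart. Each orbit visits $W$, as one sees from a late occurrence of the largest value that $c$ takes infinitely often on it. Compactness bounds the entry time.
\end{proof}

\begin{lemma}\label{findim}
Let $K\subset V$ be clopen subsets of a section $\Sigma$, with $V\subset O(K)$. Any finitely many clopen subsets of $V$ lie in a finite dimensional unital subalgebra of $VC^*(\Sigma)V$ in which $K$ is a full projection.
\end{lemma}

\begin{proof}
Choose characteristic functions $z_0=K,z_1,\dots,z_k$ of compact open bisections, whose sources lie in $K$ and whose ranges partition $V$. Partition $K$ finely enough to refine the sets $z_i^*z_i$ and $z_i^*Yz_i$, for each given set $Y$. The elements $z_iez_j^*$, with $e$ an atom of this partition, span the required algebra.
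\end{proof}

\section{K-groups}

Fix a finite set $Q$ with $C\subset Q\subset\Delta$, and put
$$P_k=\bigcup_{j\le k}\htau^j(Q),\qquad R_k=P_k\setminus P_{k-1},\qquad P=\bigcup_kP_k.$$
For $k\ge1$ the set $R_k$ misses $C$, and $R_{k+1}\subset\tau R_k$. So for large $k$, $\tau$ maps $R_k$ bijectively onto $R_{k+1}$. Thus $P$ consists of a finite set and finitely many disjoint infinite orbits, which we call \emph{rays}. The points whose orbits meet $P$ form a set closed under $\htau^{\pm1}$, so every point of $\Delta$ eventually enters $P$. Hence the rays are independent of $Q$ up to initial segments, and there are $r(\tau)$ of them.

Let $\Sigma=U\setminus O(U')$, and let $Q$ contain the endpoints of $U$ and $U'$. Each ray eventually stays in the interior of one of $\pi(X\setminus U)$, $\pi(U\setminus U')$ and $\pi(U')$. In the middle case we say that it \emph{lies in} $\Sigma$; then $x^\pm\in\Sigma$ for all but finitely many of its points $x$. Let $r(\Sigma)$ be the number of rays lying in $\Sigma$. Then $r(\Sigma)=0$ iff every point of $\Sigma\cap\pi^{-1}\Delta$ has a finite orbit. For each trap $W$ of $\Sigma$,
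\begin{equation}\label{add}
r(\Sigma)=r(W)+r(\Sigma\setminus O(W)).
\end{equation}

Let $\L f(x)=\sum_{\sigma y=x}f(y)$ be the transfer map of $\Sigma$. Since $\Sigma$ embeds in $\R$, we have $K_0(C(\Sigma))=C(\Sigma,\Z)$ and $K_1(C(\Sigma))=0$. The exact sequence for topological graph algebras \cite[\S6]{Kat} then gives
\begin{equation}\label{KL}
K_0(C^*(\Sigma))\cong\coker(1-\L),\qquad K_1(C^*(\Sigma))\cong\ker(1-\L),
\end{equation}
with $\L$ acting on $C(\Sigma,\Z)$. For surjective $\tau$ and $\Sigma=X$ this is in \cite[\S9]{DS}.

\begin{proposition}\label{K}
Let $\Sigma$ be a section.
\begin{enumerate}
\item $K_0(C^*(\Sigma))$ and $K_1(C^*(\Sigma))$ are the cokernel and kernel of a homomorphism $\Z^a\to\Z^{a+r(\Sigma)}$. For $\Sigma=X$ this holds even if $\tau$ has homtervals.
\item For every sufficiently fine clopen partition $\P$ of $\Sigma$, the elements $s_K$, $K\in\P$, generate $C^*(\Sigma)$.
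\item If $r(\Sigma)=0$, then $\Sigma$ has finitely many open invariant subsets.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M_k$ consist of the restrictions to $\Sigma$ of the functions in $C(X,\Z)$ that are supported in $U\setminus U'$ and have all their jumps in $P_k$. Put $M=\bigcup M_k$. Then $\L M_k\subset M_{k+1}$. For large $k$, the jumps at the points of $R_k$ on rays lying in $\Sigma$ identify $M_k/M_{k-1}$ with $\Z^{r(\Sigma)}$. For $f\in M_k$ and such a point $x$, the jump of $\L f$ at $\tau x$ is, up to sign, the jump of $f$ at $x$. So $\L$ induces an isomorphism $M_k/M_{k-1}\to M_{k+1}/M_k$ for large $k$.

(1) It follows that for large $k$, the map $1-\L:M_k\to M_{k+1}$ has the same kernel and cokernel as $1-\L:M\to M$. Since points of $\Delta$ eventually enter $P$, the map $\L$ is locally nilpotent on $C(\Sigma,\Z)/M$. So $1-\L$ is invertible there, and (1) follows from \eqref{KL}.

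(2) It is enough to treat the partition $\P$ cut out by $P_k$, for a large $k$. The algebra generated contains $M_k$ and is closed under $\L=\sum s_K^*(\cdot)s_K$, so it contains $M$. For $f\in C(\Sigma,\Z)$ and large $j$, we have $s_\mu^*fs_\mu\in M$ for all words $\mu$ in $\P$ of length $j$. Since $f=\sum_\mu s_\mu(s_\mu^*fs_\mu)s_\mu^*$, the algebra contains $C(\Sigma)$, and so is everything.

(3) Here $M=M_k$ for some $k$. A trap $W$ has the same basin as $\sigma^jW$, which for large $j$ is the support of $\L^j\chi_W\in M_k$. There are finitely many such supports.
\end{proof}

By \eqref{KL} and the universal coefficient sequence, the group $\Phi(\Sigma)$ of locally constant $f:\Sigma\to\Q/\Z$ with $\L f=f$ fits into an exact sequence
\begin{equation}\label{Phi}
0\to K_1(C^*(\Sigma))\otimes\Q/\Z\to\Phi(\Sigma)\to\text{torsion of }K_0(C^*(\Sigma))\to0.
\end{equation}
So $\Phi(\Sigma)$ satisfies the descending chain condition on subgroups. If it is zero, then $K_1=0$ and $K_0$ is free.

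\section{Graph algebras and caps}

Graphs are countable, and our conventions are those of \cite{AGR}: $s_e^*s_e=p_{r(e)}$, and a vertex is \emph{regular} if it emits a finite nonzero number of edges. Let $\G$ be the class of separable C*-algebras Morita equivalent to a graph algebra. Let $\Gf$ be the subclass for which the graph can be taken to have finitely many vertices. We will use the following facts.

\begin{itemize}
\item[(G1)] Every projection in $C^*(E)\otimes\K$ is equivalent to a finite direct sum of projections $p_v-\sum_{e\in S}s_es_e^*$. Here $S$ is a finite set of edges leaving $v$, empty unless $v$ is an infinite emitter \cite{AMP}, \cite[\S4]{AGR}. So after out-splitting finitely many vertices \cite{BP}, any finitely many given projections are equivalent to direct sums of vertex projections.
\item[(G2)] An ideal $I$ of $C^*(E)$ generated by projections is gauge invariant, and $I$ and $C^*(E)/I$ are in $\G$. If $E^0$ is finite, there are finitely many such ideals, and $I$ and $C^*(E)/I$ are in $\Gf$ \cite{BHRS,AGR}. In particular $\Gf$ is closed under taking corners $pAp$ with $p\in A$. The map $K_1(I)\to K_1(C^*(E))$ is injective \cite{CET}.
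\item[(G3)] A unital algebra in $\Gf$ is isomorphic to a graph algebra \cite{AGR}.
\item[(G4)] A simple graph algebra is AF or purely infinite \cite{DT}. If it is unital and AF, it is a matrix algebra.
\item[(G5)] A nonzero ideal of $C^*(E)$ containing no vertex projection has nonzero intersection with the ideal generated by some cycle without exit \cite{Szy}. The latter ideal is Morita equivalent to $C(\T)$.
\end{itemize}

Below, a product of subspaces with a bar over it denotes the closed linear span.

\begin{definition}
A \emph{cap} of a separable C*-algebra $B$ is a C*-subalgebra $T$, together with nonzero projections $h_1,\dots,h_m\in T$ called its \emph{sinks}, such that $h_iTh_j=\delta_{ij}\C h_j$ and
$$B=T+I,\qquad I=\overline{ThB},$$
where $h=\sum h_j$ and $I=\overline{BhB}$. We call $I$ the \emph{ideal of the cap}. We allow $m=0$.
\end{definition}

The sinks generate the ideal $J=\bigoplus_j\K(H_j)$ of $T$, where $H_j=Th_j$, and they may be replaced by equivalent projections of $T$. We have $I=\overline{JI}$. It follows that $T\cap I=J$ and $T/J=B/I$, and that $1\in T$ if $B$ is unital. The action of $T$ on $H_j$ gives a \emph{Busby map} $\beta_j$ from $B/I$ to the Calkin algebra of $H_j$. The \emph{rank at $h_j$} of a projection of $T$ is its rank on $H_j$.

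\begin{lemma}\label{perm}
Let $T$ be a cap of $B$.
\begin{enumerate}
\item $M_k(T)$ and $T\otimes\K$ are caps of $M_k(B)$ and $B\otimes\K$. If $p\in T$ is a projection, then $pTp$ is a cap of $pBp$ with ideal $pIp$. An ideal $T_1$ of $T$ containing $J$ is a cap of $T_1+I$.
\item Let $S$ be a C*-subalgebra of $hBh$ containing each $h_j$, and let $T\vee S$ be the C*-algebra generated by $T$ and $S$. Then $T$ is a cap of $T\vee S$, with ideal Morita equivalent to $S$. If $S$ is a cap of $hBh$, then $T\vee S$ is a cap of $B$ with the same sinks as $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $pTp$, discard the sinks at which $p$ has rank zero and replace the others by equivalent projections under $p$. The rest is immediate.

(2) Since $hTh\subset S$, we have $T\vee S=T+\overline{TST}$ and $h(T\vee S)h=S$. This gives the first claim. Now let $k$ be the sum of the sinks of $S$, and $I'=\overline{BkB}$. From $B=T+\overline{ThBhT}$ and $hBh=S+hI'h$ we get $B=(T\vee S)+I'$. Also $I'=\overline{JI'}=\overline{ThI'}$ and $hI'=\overline{(hBh)kB}=\overline{SkB}$. So $I'=\overline{(T\vee S)kB}$.
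\end{proof}

A \emph{model} of $A$ is a full hereditary subalgebra of $A\otimes\K$ identified with a graph algebra. A model $C^*(E)$ of a cap is \emph{adapted} if each $h_j$ is equivalent to $p_{w_j}$ for a sink $w_j$ of $E$. This is automatic when $E^0$ is finite. Indeed, by (G1) a projection with one-dimensional corner is equivalent to some $p_v$. The vertex $v$ and its successors emit at most one edge each and lie on no cycle, so they lead to a sink.

\begin{lemma}\label{glue}
Let $T$ be a cap of $B$ with an adapted model $C^*(E)$, and suppose $I\in\G$. Then $C^*(E)\oplus0$ is contained in a model $C^*(G)\subset M_2(B\otimes\K)$ of $B$. The graph $G$ is the disjoint union of $E$ and a graph $F$, together with finitely many edges from the sinks $w_j$ to $F$. If $I\in\Gf$, then $F^0$ can be taken finite. In particular, if $T,I\in\Gf$, then $B\in\Gf$.
\end{lemma}

\begin{proof}
Write $B',T',I',J'$ for $M_2(B\otimes\K)$, and so on. Place a model $C^*(F)$ of $I$ in the second diagonal corner. By (G1) we may assume that each $p_{w_j}$ is equivalent in $I'$ to a direct sum of vertex projections of $F$. Thus $p_{w_j}=\sum_es_es_e^*$ for finitely many partial isometries $s_e$, each with source a vertex projection of $F$. This defines $G$ and a Cuntz--Krieger $G$-family. Let $\psi:C^*(G)\to B'$ be the resulting homomorphism, with image $A$.

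The ideal of $C^*(G)$ generated by $F^0$ has $C^*(F)$ as a full hereditary subalgebra, so $\psi$ is injective on it. The quotient by this ideal is a quotient of $C^*(E)/(C^*(E)\cap J')$, which embeds in $B'/I'$. So $\psi$ is injective.

Clearly $A$ is full. To see that it is hereditary, we show $p_vB'p_{v'}\subset A$ for all vertices $v,v'$. If both are in $E$, then $p_vB'p_{v'}=p_vT'p_{v'}+p_vI'p_{v'}$, and the first summand lies in $C^*(E)$. Otherwise $p_vB'p_{v'}=p_vI'p_{v'}$. For $v\in E^0$, the space $p_vI'$ is the closed span of the spaces $p_vT'p_{w_j}I'\subset C^*(E)p_{w_j}I'$. Hence $p_vI'\subset\overline{A\,C^*(F)I'}$ for every vertex $v$ of $G$. Since $C^*(F)$ is hereditary in $I'$, we get $p_vI'p_{v'}\subset A$.
\end{proof}

Call a graph \emph{admissible} if it has no sinks, every cycle has an exit, and each vertex can be reached from only finitely many vertices.

\begin{lemma}\label{ext}
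Let $T$ be a cap of $B$. Suppose that $B/I$ is Morita equivalent to $C^*(E)$ with $E$ admissible, and that each Busby map is injective or zero. Then $T$ has an adapted model whose graph is obtained from $E$ by adding $m$ sinks and edges into them.
\end{lemma}

\begin{proof}
For $y:E^0\to\N$ and $v$ regular, put $Ay(v)=\sum_{s(e)=v}y(r(e))$. We first show that for any integer valued function $d$ on the regular vertices there is $y\geq0$ with
\begin{equation}\label{pos}
d+Ay-y\ge1\quad\text{at all regular vertices.}
\end{equation}
Given a regular vertex $u$, follow the path $u=v_0,v_1,\dots$ as long as each vertex emits just one edge. These vertices are distinct. If the path never stops, let $y_u$ be the indicator of $\{v_1,v_2,\dots\}$. If it stops at $v_k$, which emits at least two edges, let $y_u$ be the indicator of the set of vertices reachable from $u$ (including $u$), plus that of $\{v_1,\dots,v_k\}$. In both cases $Ay_u\ge y_u$ at all regular vertices, strictly at $u$. The sum $y=\sum_u(|d(u)|+1)y_u$ is finite at each vertex and satisfies \eqref{pos}.

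After stabilizing, we may assume $B/I=C^*(E)\otimes\K$. An extension by $\bigoplus\K(H_j)$ is determined by its $m$ Busby maps, so we can treat the sinks one at a time. A zero Busby map is realized by an isolated vertex. Suppose $\beta_j$ is injective, let $\beta$ be its restriction to $C^*(E)\otimes e_{11}$, and put $H=H_j$.

Lift the projections $\beta(p_v)$ to orthogonal projections $P_v$ on $H$. For regular $v$, the row $(\beta(s_e))_{s(e)=v}$ lifts to a Fredholm operator $\bigoplus_eP_{r(e)}H\to P_vH$, of index $-d(v)$ say. Removing $y(v)$ dimensions from each $P_v$ replaces $d$ by $d+Ay-y$, so we may assume $d\ge1$. Then the row lifts to an isometry with cokernel of dimension $d(v)$.

Let $E'$ be $E$ with a new sink $w$, which receives $d(v)$ edges from each regular $v$ and infinitely many from each infinite emitter. We extend our lifts to a Cuntz--Krieger $E'$-family on $H\oplus\C$, with $P_w$ the projection onto $\C$. At a regular vertex, the new edges fill the cokernel. At an infinite emitter $v$, list the edges of $E'$ leaving $v$ and choose their partial isometries successively, with orthogonal ranges under $P_v$ and lifting $\beta(s_e)$ when $e\in E^1$. This is possible because at each step the remaining part of $\beta(p_v)$ is nonzero.

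The resulting representation of $C^*(E')$ lifts $\beta$, and $P_w$ has rank one. So it is the direct sum of the irreducible representation associated with $w$ and a representation of $C^*(E)$. Hence $\beta$ has the same class in $\operatorname{Ext}(C^*(E))$ as the Busby map $\beta'$ of $C^*(E')$. There are infinitely many paths from each vertex of $E$ to $w$, so $\beta'(p_v)\ne0$, and $\beta'$ is injective by (G5).

Thus $\beta_j$ and the stabilization of $\beta'$ are injective Busby maps of the nonunital algebra $C^*(E)\otimes\K$ with the same class in $\operatorname{Ext}$. By Voiculescu's theorem \cite[\S15.12]{Bla} they are unitarily equivalent. Adding all $m$ sinks in this way gives a graph algebra stably isomorphic to $T$.
\end{proof}

\begin{lemma}\label{limit}
Let $B$ be unital and separable. Suppose that every finite subset of $B$ lies within any given distance of a cap of $B$ that is in $\Gf$. Then $B$ is Morita equivalent to the algebra of a graph in which each vertex can be reached from only finitely many vertices.
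\end{lemma}

\begin{proof}
We construct caps $T_1\subset T_2\subset\cdots$ in $\Gf$ with dense union. Suppose $T_k$ is given, with sinks $h_j$ of sum $h$. Choose a cap $T'\in\Gf$ that nearly contains the $h_j$ and a given finite subset of $hBh$. After conjugating by a unitary near $1$, we may assume $h_j\in T'$. By Lemmas~\ref{perm} and \ref{glue} and (G2), $T_{k+1}=T_k\vee hT'h$ is a cap of $B$ in $\Gf$. Since $B=T_k+\overline{T_khBhT_k}$, it can be made to nearly contain any given finite subset of $B$.

Each $T_k$ is a cap of $T_{k+1}$, with ideal in $\Gf$. So Lemma~\ref{glue} gives increasing models $C^*(E_k)=p_k(T_k\otimes\K)p_k$ with $E_k^0$ finite, where we enlarge $\K$ to $M_2(\K)$ at each step. New edges leave only sinks or new vertices, and they end at new vertices. Hence $E=\bigcup E_k$ has the stated property, and
$$C^*(E)=\varinjlim C^*(E_k)=\overline{\textstyle\bigcup_kp_k(B\otimes\K)p_k}$$
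is a full hereditary subalgebra of $B\otimes\K$.
\end{proof}

The next lemma moves a cap so that given partial isometries lift to it.

\begin{lemma}\label{lift}
Let $S\in\Gf$ be a cap of a unital algebra $D$, with ideal $I$. Let $h_1,\dots,h_m\in S$ be orthogonal projections with sum $1$, each of infinite rank at every sink of $S$. Let $w_1,\dots,w_q$ be partial isometries in matrices over $D$, whose source and range projections are diagonal with entries that are sums of the $h_j$. Let the $j$-th entry of $\rho_a\in\Z^m$ be the multiplicity of $h_j$ in the range of $w_a$ minus its multiplicity in the source.

If $\rho_1,\dots,\rho_q$ are part of a basis of $\Z^m$, then $D$ has a cap $S'\in\Gf$ with ideal $I$ that contains the $h_j$, and there are partial isometries $w_a'$ over $S'$ with the same source and range as $w_a$ and with $w_a'\equiv w_a$ modulo $I$.
\end{lemma}

\begin{proof}
Let $J=S\cap I$, and let $\Theta$ be the kernel of $K_0(J)\to K_0(I)$. Let $w$ be a partial isometry over $D$ with source $e$ and range $e'$ over $S$. Choose $t=e'te$ over $S$ with $t\equiv w$ modulo $I$. In the representation at each sink, $t$ is a Fredholm operator from $e$ to $e'$. The indices form an element $\ind(w)\in K_0(J)$. If it is zero, then $t$ can be changed modulo $J$ to a partial isometry with source $e$ and range $e'$. The image of $\ind(w)$ in $K_0(I)$ is the obstruction to such a lifting over $D$, which vanishes because of $w$. So $\ind(w)\in\Theta$.

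By hypothesis there is a homomorphism $x:\Z^m\to\Theta$ with $x(\rho_a)=\ind(w_a)$ for all $a$. Write its value on the $j$-th basis vector as $[g_j]-[f_j]$, with $f_j,g_j$ projections over $J$. They have the same class in $K_0(I)$, and the sum of the sinks is full in $I$. So after adding enough copies of that sum to both, they are equivalent over $D$. Since $h_j$ has infinite rank at each sink, we may take $f_j,g_j\in h_jJh_j$. Choose $y_j\in D$ with $y_j^*y_j=g_j$ and $y_jy_j^*=f_j$, and consider the row
$$z=\Bigl(1-\sum f_j,\ \ \sum y_j\Bigr).$$
Then $zz^*=1$, $z\equiv(1,0)$ modulo $I$, and $z^*h_jz=(h_j-f_j)\oplus g_j\in M_2(S)$. By Lemma~\ref{perm} and (G2), $S'=zM_2(S)z^*$ is a cap of $D$ in $\Gf$ with ideal $I$, and it contains the $h_j$.

The index of $w_a$ relative to $S'$ is that of $z^*w_az$ relative to $M_2(S)$. This element agrees with $w_a\oplus0$ modulo $I$, but each $h_j$ in its source and range has gained $[g_j]-[f_j]$ dimensions. So the new index is $\ind(w_a)-x(\rho_a)=0$.
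\end{proof}

\section{Caps associated with interval maps}

Let $W$ be a clopen subset of a section $\Sigma$, and let $\P$ be a clopen partition of $\Sigma$ such that $W$ is a union of atoms and $\sigma$ is injective on each atom. Let $T(W,\P)$ be the C*-algebra generated by the atoms and by the $s_K$ for atoms $K\not\subset W$. This algebra grows when $W$ shrinks or $\P$ is refined.

\begin{proposition}\label{natural}
Suppose $O(W)=\bigcup_k\sigma^{-k}W$. There are arbitrarily fine partitions $\P$ for which $T(W,\P)$ is a cap of $C^*(\Sigma)$, with ideal $I(O(W))$ and with the atoms in $W$ as its sinks. If $r(\Sigma\setminus O(W))=0$, we can arrange that $T(W,\P)$ is the algebra of a finite graph whose sinks are these atoms.
\end{proposition}

\begin{proof}
Write $\Sigma=U\setminus O(U')$ and $W=\widetilde W\cap\Sigma$, with $\widetilde W$ clopen in $X$. Put $Y=U\setminus(U'\cup\widetilde W)$. Start with any large finite set $Q\subset\Delta$ containing $C$ and the endpoints of $U$, $U'$ and $\widetilde W$. Let $P'$ be the smallest set containing $Q$ such that $\pi\sigma(y)\in P'$ whenever $y\in Y$ and $\pi(y)\in P'$. Thus $P'$ is formed by following finitely many orbits until they leave $Y$. Only finitely many of its points lie outside $\pi(Y)$. Add these to $Q$, which does not change $P'$, and let $\P$ be the partition of $\Sigma$ cut out by $Q$.

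Let $D\subset C(\Sigma)$ be spanned by the restrictions of step functions with jumps in $P'$. Then $s_K^*Ds_K\subset D$ for each atom $K\not\subset W$. So $T=T(W,\P)$ lies in the closed span of the elements $s_\mu ds_\nu^*$, where $d\in D$ and $\mu,\nu$ are words in such atoms. Now $Ws_\mu=0$ if $\mu$ is nonempty, and each $d\in D$ is constant on each atom $h_j\subset W$. Hence $h_iTh_j=\delta_{ij}\C h_j$.

The generators $s_K$ with $K\subset W$ lie in $I=I(O(W))$, so $T+I=C^*(\Sigma)$ by Proposition~\ref{K}(2). The projections
$$\sum_{|\mu|\le k}s_\mu Ws_\mu^*=W\cup\sigma^{-1}W\cup\dots\cup\sigma^{-k}W$$
form an approximate unit for $I$. So $T$ is a cap.

If $r(\Sigma\setminus O(W))=0$, then no infinite orbit in $\pi^{-1}\Delta$ stays in $Y$. So $P'$ is finite, and we may take $Q=P'$. Then $\sigma K$ is a union of atoms for each atom $K\not\subset W$. Draw an edge from $K$ to each atom $K'\subset\sigma K$. The partial isometries $s_KK'$ form a Cuntz--Krieger family that generates $T$, and the gauge invariant uniqueness theorem \cite{BHRS} applies.
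\end{proof}

\section{The C*-algebra of a layer}

A finite layer has $r=0$, so it is covered by the last part of Proposition~\ref{natural}. We now treat the infinite layers.

\begin{proposition}\label{layer}
Let $\Sigma$ be an infinite layer. Then $B=C^*(\Sigma)$ is simple.
\begin{enumerate}
\item If $\Sigma$ has a periodic point, then $B$ is a Kirchberg algebra, and is Morita equivalent to the algebra of an admissible graph with finitely many vertices.
\item If $\Sigma$ has no periodic point, it carries a probability measure $\mu$ of full support with $\mu(\sigma K)=\mu(K)$ whenever $\sigma$ is injective on $K$. In particular $B$ has a tracial state.
\item In case (2), either $\Sigma$ contains an invertible layer, or $B$ is AF. An infinite dimensional simple unital AF-algebra is Morita equivalent to the algebra of an admissible graph.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\Sigma$ had an isolated point $x$, then $\Sigma=O(\{x\})$ would be discrete, hence finite. So there are no isolated points, and $B$ is simple.

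(1) By Lemma~\ref{nbhd}, a point $e$ of period $p$ has arbitrarily small clopen neighborhoods $N$ that $\sigma^p$ maps homeomorphically onto a strictly larger set. Every nonempty open set contains a point in the groupoid orbit of $e$. So the groupoid is locally contracting, and $B$ is purely infinite \cite{Ana}.

By Proposition~\ref{K}, the K-groups come from an $a\times b$ integer matrix $D$, acting on row vectors, with $a\le b$. In $(1)\oplus D$, add a large multiple of the first row to each other row, and then add the first column to each other column. The result $D'$ has positive entries and the same kernel and cokernel. Take a graph with $b+1$ vertices. The first $a+1$ are regular, with their rows of $A-1$ given by $D'$, where $A$ is the vertex matrix. The others emit infinitely many edges to every vertex. This graph is admissible, and its algebra is a Kirchberg algebra with the K-groups of $B$ \cite{BHRS,DT}. Now apply the Kirchberg--Phillips theorem \cite{Phi}.

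(2) Let $\lambda\ge1$ be the spectral radius of the positive operator $\L$ on $C(\Sigma)$. By the Krein--Rutman theorem there is a probability measure $\mu$ with $\L^*\mu=\lambda\mu$. Then $\mu(\sigma K)=\lambda\mu(K)$ whenever $\sigma$ is injective on $K$. So the support of $\mu$ is invariant, and equals $\Sigma$.

Suppose $\lambda>1$, and choose $k$ with $\lambda^k>2$. Partition $\Sigma$ into clopen order intervals of $\Sigma$, each lying in a single cylinder of length $k$ and mapped by $\sigma^k$ onto an order interval. Let $K$ be an interval inside an atom. Then $\sigma^kK$ either contains an atom or meets at most two. In the latter case it meets one of them in an interval of measure at least $(\lambda^k/2)\mu(K)$. This cannot go on forever, so each atom has a subinterval that some positive power of $\sigma^k$ maps onto an atom.

There are finitely many atoms. Hence some atom $K$ has a clopen subinterval $K'$, lying in one cylinder of length $j$, with $\sigma^jK'=K$. The points that stay in $K'$ under all powers of $\sigma^j$ form a nonempty set with a single itinerary. This set is finite, so it contains a periodic point, a contradiction. Thus $\lambda=1$.

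(3) Suppose $\Sigma'=\sigma^k\Sigma$ satisfies $\sigma\Sigma'=\Sigma'$ for some $k$. Then $\L\chi_{\Sigma'}\ge\chi_{\Sigma'}$, and the two sides have the same integral. So they are equal, and the trap $\Sigma'$ is an invertible layer.

Otherwise $\Sigma_\infty=\bigcap\sigma^k\Sigma$ has empty interior. Indeed, a nonempty clopen subset of $\Sigma_\infty$ would generate a trap inside $\Sigma_\infty$ whose basin is $\Sigma$, and by compactness this trap would contain some $\sigma^k\Sigma$. Each element of $\Phi(\Sigma)$ is supported in $\Sigma_\infty$, so $\Phi(\Sigma)=0$. By \eqref{Phi}, $K_1(B)=0$ and $K_0(B)$ is free.

The groupoid is principal. We show that its dynamic asymptotic dimension is at most one. Given $R$, consider the arrows $(x,i-j,y)$ with $\sigma^ix=\sigma^jy$ and $i,j\le R$. Take $W$ from Lemma~\ref{marker} with $U=\Sigma$ and $\ell=2R$. Let $A_0$ be the set of points that enter $W$ before time $R$, and let $A_1$ be its complement. If $x,y\in A_1$ are joined by such an arrow, their first visits to $W$ are at the same point. If $x,y\in A_0$, their second visits are at the same point, namely the first visit of $\sigma^ix$ at a time $\ge R$. These visits occur at bounded times, so the arrows within each $A_i$ generate a relatively compact subgroupoid. By \cite[Thm.~8.6]{GWY}, $B$ has nuclear dimension at most one. So it is $\mathcal Z$-stable \cite{Win}.

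Traces on $B$ are determined by their restrictions to $C(\Sigma)$, so the clopen sets span a dense subspace of $\operatorname{Aff}T(B)$. Let $Y$ be clopen and $k\ge1$. Since orbits are infinite, there is a nonempty clopen set $K$ whose trace is uniformly as small as we like. Lemma~\ref{findim} gives a finite dimensional algebra containing $Y$ in which $K$ is full. It contains a projection $p$ with $0\le[Y]-k[p]\le k[K]$. Thus $[Y]/k$ is a uniform limit of classes of projections, and $K_0(B)$ has dense image in $\operatorname{Aff}T(B)$.

By \cite{Ror}, $B$ has real rank zero, stable rank one and weakly unperforated $K_0$. So $K_0(B)$ is a simple dimension group whose state space is $T(B)$, and $B$ has the Elliott invariant of an AF-algebra. Unital simple separable infinite dimensional UCT algebras of finite nuclear dimension are classified by this invariant \cite[Cor.~D]{TWW}, so $B$ is AF. For the last claim, use a Bratteli diagram as the graph \cite{Dri}.
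\end{proof}

\section{Infinite chains of layers}\label{S7}

This section deals with the behavior seen in infinitely renormalizable maps.

\begin{definition}
A nonempty section $\Sigma$ is \emph{solenoidal} if
\begin{enumerate}
\item any two nonempty open invariant subsets intersect,
\item there is no minimal nonempty open invariant subset, and
\item $r(\Sigma\setminus O)=0$ for every nonempty open invariant subset $O$.
\end{enumerate}
\end{definition}

For the rest of the section, $\Sigma$ is solenoidal and $B=C^*(\Sigma)$. By (2), $\Sigma$ has no isolated points. By (1), any two nonempty traps intersect, and so do any two nonzero ideals of $B$. By (3), the caps that Proposition~\ref{natural} provides for $W\ne\emptyset$ can be taken in $\Gf$.

\begin{lemma}\label{deep}
For each $\ell$ there is a nonempty trap $U$ that has no periodic points of period at most $\ell$ and satisfies $\Phi(U)=0$.
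\end{lemma}

\begin{proof}
Let $\Lambda$ be the intersection of all nonempty traps. It has empty interior, since otherwise there would be a smallest nonempty open invariant set. By Lemma~\ref{nbhd}, all traps containing a given periodic orbit contain one fixed neighborhood of it. So $\Lambda$ has no periodic points. Thus some nonempty trap avoids the finitely many points of period at most $\ell$. The groups $\Phi(U)$, viewed as the subgroups of $\Phi(\Sigma)$ supported in $U$, are directed downward and have zero intersection. By the descending chain condition, one of them is zero. Intersect the two traps.
\end{proof}

\begin{lemma}\label{absorb}
Let $h_1,\dots,h_m$ be nonempty clopen subsets of a trap $U$. There is a cap $T_1\in\Gf$ of $B$, with ideal $I(O(V_1))$ for a nonempty trap $V_1\subset U$, such that each $h_j$ lies in $T_1$ and has infinite rank at every sink.
\end{lemma}

\begin{proof}
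Let $\Omega=\bigcap_jO(h_j)$, and choose a nonempty trap $V\subset U$ with $O(V)\subsetneq\Omega$. Take a cap $T'=T(V,\P')$ containing the $h_j$. Suppose all of its Busby maps vanished on the image of $I(\Omega)$. Then an element of $T'\cap I(\Omega)$ outside $I(O(V))$ would act compactly at every sink. Subtracting its compact part would give a nonzero element annihilating $I(O(V))$, which is impossible. So some sink $k$ has a Busby map that is nonzero on $I(\Omega)$. The ideal generated by $h_j$ contains $I(\Omega)$, so each $h_j$ has infinite rank at $k$.

Let $V_1=\bigcup_i\sigma^ik\subset V$, and take a cap $T''=T(V_1,\P'')\in\Gf$ with $\P''$ finer than $\P'$. Then $T'\subset T''$. By Lemma~\ref{findim}, there is a finite dimensional unital subalgebra $F$ of $V_1BV_1$ that contains the sinks of $T''$ and in which $k$ is full. This is a cap of $V_1BV_1$, and its sinks can be chosen under $k$. By Lemmas~\ref{perm} and \ref{glue}, $T_1=T''\vee F$ is a cap of $B$ in $\Gf$ with these sinks. Each $h_j$ dominates infinitely many orthogonal projections equivalent to $k$ in $T'$, so it has infinite rank at each of them.
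\end{proof}

The following estimate is standard in the study of exponential length, cf.\ \cite{PhiLen}.

\begin{lemma}\label{length}
Let $D$ be unital with $K_1(D)=0$. Every unitary in $1+D\otimes\K$ is joined to $1$ by a path of such unitaries of length less than $9$.
\end{lemma}

\begin{proof}
Unitaries at distance less than $1$ are joined by a path of length at most $\pi/3$. So at a cost of $\pi/3$ we may assume the unitary is $u_0\oplus1$, with $u_0$ connected to $1$ in some $M_k(D)$. Choose unitaries $u_0,u_1,\dots,u_q=1$ there, with consecutive distances less than $1$. A rotation of length at most $\pi$ joins $u_0\oplus1$ to
$u_0\oplus(u_1^*\oplus u_1)\oplus\dots\oplus(u_q^*\oplus u_q)$.
This is within distance less than $1$ of $(u_0\oplus u_0^*)\oplus\dots\oplus(u_{q-1}\oplus u_{q-1}^*)\oplus1$, which another rotation joins to $1$. The total length is at most $8\pi/3$.
\end{proof}

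\begin{proposition}\label{berg}
If $\Sigma$ is solenoidal, then $C^*(\Sigma)$ is Morita equivalent to the algebra of an admissible graph.
\end{proposition}

\begin{proof}
Fix a partition $\P_0$ such that the $s_K$, $K\in\P_0$, generate $B$. Given $\ell$, we will find a cap in $\Gf$ that contains these generators to within $9/\ell$.

\emph{Step 1: a first cap.} Take $U$ from Lemma~\ref{deep}, and $W\subset U$ from Lemma~\ref{marker}. Then $O(W)=\bigcup\sigma^{-k}W$. Partition $W$ into nonempty clopen sets $W_1,\dots,W_q$, each inside an atom of $\P_0$. Take them so small that $s_\mu^*s_\mu$ is constant on each $W_a$, for all words $\mu$ in $\P_0$ of length at most $\ell+1$. Choose a cap $T_0=T(W,\P)\in\Gf$, where $\P$ refines $\P_0$ and the sets $W_a$ and $\sigma W_a$. Let $h_1,\dots,h_m$ be its sinks, and $J_0$ the ideal of $T_0$ that they generate. Then $W_a$ and $\sigma W_a$ lie in $J_0$. Put
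$$\rho_a=[W_a]-[\sigma W_a]\in K_0(J_0)=\Z^m.$$

We claim that $\rho_1,\dots,\rho_q$ are part of a basis. By the Smith normal form, it is enough to show that $\sum c_a\rho_a=0$ with $c_a\in\Q/\Z$ forces every $c_a$ to vanish. Identify $\Z^m$ with the integer functions on $W$ that are constant on each $h_j$. The class of a clopen set $Y\subset U$ in $J_0$ is then the function whose value at $x$ counts the points of $Y$ that first enter $W$ at $x$. This function is $\chi_W\sum_{k\ge0}\L_0^k\chi_Y$, where $\L_0f=\L(\chi_{U\setminus W}f)$ is nilpotent. Put
$$f=\sum c_a\chi_{W_a},\qquad g=\sum_{k\ge0}\L_0^k\L f.$$
The relation $\sum c_a\rho_a=0$ says that $f=\chi_Wg$. Hence $g=\L f+\L_0g=\L g$. Since $\Phi(U)=0$, we get $g=0$ and $f=0$, proving the claim.

\emph{Step 2: lifting the remaining generators.} Take $T_1$ from Lemma~\ref{absorb}, with ideal $I_1=I(O(V_1))$. Since $V_1\subset U$, we have $\Phi(V_1)=0$, and so $K_1(I_1)=0$. The algebra $S=WT_1W$ is a cap of $D=WBW$ in $\Gf$.

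For each $a$, write $\sigma W_a=\sum_i\xi_i\xi_i^*$, with $\xi_i\in T_0$ and each $\xi_i^*\xi_i$ equal to some $h_j$. The row $w_a=(s_{W_a}\xi_i)_i$ is a partial isometry over $D$, with range $W_a$ and source $\bigoplus_i\xi_i^*\xi_i$. Its vector of multiplicities is $\rho_a$. Let $S'$ and $w_a'$ be given by Lemma~\ref{lift}. Then $T=T_0\vee S'$ is a cap of $B$ in $\Gf$. It contains $t_a=\sum_i(w_a')_i\xi_i^*$, which has the same source and range as $s_{W_a}$ and agrees with it modulo $I_1$.

Thus $t_a=u_as_{W_a}$ for a unitary $u_a\in W_a+W_aI_1W_a$. Let $k$ be the sum of the sinks of $T_1$. Since $W_a$ has infinite rank at each of them, $W_aI_1W_a\cong kBk\otimes\K$, and $K_1(kBk)=K_1(I_1)=0$. By Lemma~\ref{length}, there is a path of unitaries $u(t)$, $0\le t\le1$, in $A=\bigoplus_aW_aBW_a$, from $u(0)=\sum u_a$ to $u(1)=W$, with speed at most $9$.

\emph{Step 3: spreading the perturbation.} For $b\in A$ and $0\le j\le\ell$, put
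$$\varphi_j(b)=\sum_{|\mu|=j}s_\mu bs_\mu^*,$$
the sum being over words in $\P_0$. The elements of $A$ commute with $s_\mu^*s_\mu$ for $|\mu|\le\ell+1$. Hence $\varphi_j$ is a unital homomorphism into the corner of $B$ given by $\sigma^{-j}W$, and
\begin{equation}\label{shift}
\varphi_{j+1}(b)s_K=s_K\varphi_j(b)\qquad(K\in\P_0,\ j<\ell).
\end{equation}
These corners are mutually orthogonal. Put $b_j=u(j/\ell)-W$, so that $b_\ell=0$, and define unitaries
$$v=1+\sum_{j=0}^{\ell}\varphi_j(b_j),\qquad v'=1+\sum_{j=0}^{\ell-1}\varphi_j(b_{j+1}).$$
Then $\|v-v'\|\le9/\ell$. By \eqref{shift} and orthogonality, $vs_K=(1+b_0)s_Kv'$. Therefore $vs_Kv^*$ is within $9/\ell$ of
$$(1+b_0)s_K=s_{K\setminus W}+\sum_{W_a\subset K}t_a\in T.$$
So $v^*Tv$ is the required cap.

Lemma~\ref{limit} now gives a graph, and it remains to check that it is admissible. A sink or a cycle without exit would give an ideal of $B$ Morita equivalent to $\C$ or $C(\T)$. Such an ideal contains only one nonzero ideal generated by projections. But every nonzero ideal of $B$ contains infinitely many of the ideals $I(O)$.
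\end{proof}

\section{When $O_\tau$ is a graph algebra}

We now allow $\tau$ to be any piecewise monotonic map.

\begin{proposition}\label{hom}
If $\tau$ has a homterval, then $O_\tau\notin\G$.
\end{proposition}

\begin{proof}
Let $Z$ be a connected component of $X$ that is not a point. Since $\sigma$ maps components homeomorphically onto components, we may assume that either the sets $\sigma^kZ$ are distinct, or $Z$ is periodic with return map $g$. In the first case, and in the second if $g^2\ne\mathrm{id}$, the interior of $Z$ contains an open interval $V$ on which the groupoid restricts to the trivial groupoid. If $g^2=\mathrm{id}$, it contains an open interval $V$ on which the restriction is $V\times\Z$. So $C_0(V)$ or $C_0(V\times\T)$ is a hereditary subalgebra of $O_\tau$. The ideal that it generates has no nonzero projections, even after stabilizing.

Suppose $O_\tau\in\G$. By (G5) and (G2), this ideal meets an ideal $I$ that is Morita equivalent to $C(\T)$ and for which $K_1(I)\to K_1(O_\tau)$ is injective. No nonempty open subset of $V\times\T$ embeds in a circle, so the subalgebra is $C_0(V)$. After shrinking $V$, it generates the ideal of $I$ given by an open arc. Then $K_1(C_0(V))=\Z$ maps isomorphically onto $K_1(I)$, and so embeds in $K_1(O_\tau)$. But this map factors through $K_1(C(X))=0$.
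\end{proof}

By a Cuntz--Krieger algebra we mean the algebra of a finite graph without sinks.

\begin{theorem}\label{main}
Let $\tau$ be piecewise monotonic.
\begin{enumerate}
\item $O_\tau$ is Morita equivalent to a graph C*-algebra iff $\tau$ has no homtervals and no invertible layer.
\item $O_\tau$ is isomorphic to a graph C*-algebra iff $\tau$ has no homtervals, $X$ has only finitely many open invariant subsets, and every layer contains a periodic point.
\item $O_\tau$ is a Cuntz--Krieger algebra iff $\tau$ has no homtervals and $r(\tau)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{hom} we may assume that $\tau$ has no homtervals. Then (3) follows from Proposition~\ref{natural} with $W=\emptyset$, and from Proposition~\ref{K}(1), since the two K-groups of a Cuntz--Krieger algebra have equal rank.

\emph{Necessity in (1) and (2).} The ideals $I(O)$ are generated by projections. So by (G2), if $O_\tau$ is in $\G$ or $\Gf$, then so is the algebra of every layer. For an invertible layer this algebra is a simple crossed product $C(\Sigma)\rtimes\Z$. It has a trace and nonzero $K_1$, so by (G4) it is not in $\G$. If $O_\tau$ is a graph algebra, then the graph has finitely many vertices, because $O_\tau$ is unital. By (G2) there are finitely many open invariant sets. A layer without periodic points gives an infinite dimensional simple unital algebra with a trace (Proposition~\ref{layer}), and by (G4) this is not in $\Gf$.

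\emph{Sufficiency: finitely many layers.} Assume there is no invertible layer. Let $W$ be a trap in a section $\Sigma$ such that $\Sigma\setminus O(W)$ has finitely many open invariant subsets. We claim that
\begin{equation}\label{step}
C^*(W)\in\G\implies C^*(\Sigma)\in\G,
\end{equation}
and that the same holds for $\Gf$ if every layer has a periodic point.

By interpolating traps whose basins form a maximal chain, we reduce to the case in which $\Sigma\setminus O(W)$ is a layer. Take a cap $T=T(W,\P)$ of $C^*(\Sigma)$. If the layer is finite, we may take $T\in\Gf$ by Proposition~\ref{natural}. If it is infinite, its algebra is simple, so the Busby maps are injective or zero. By Proposition~\ref{layer} and Lemma~\ref{ext}, $T$ has an adapted model, with finitely many vertices if the layer has a periodic point. The ideal of $T$ is Morita equivalent to $C^*(W)$, so Lemma~\ref{glue} proves the claim.

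An invertible layer has no periodic points. So taking $\Sigma=X$ and $W=\emptyset$, and using (G3), we obtain (2).

\emph{Sufficiency: the general case.} Assume there is no invertible layer. We show that $C^*(\Sigma)\in\G$ for every section $\Sigma$, by induction on $r(\Sigma)$. By \eqref{step} we may assume that $\Sigma$ has infinitely many open invariant subsets. By Proposition~\ref{traps}, there is a closed invariant set $\Sigma_0=\Sigma\setminus O(W)$, with $W$ a trap, that is minimal with this property. Then $r(\Sigma_0)>0$ by Proposition~\ref{K}(3). So $r(W)<r(\Sigma)$ by \eqref{add}, and $C^*(W)\in\G$.

Any two nonempty open invariant subsets of $\Sigma_0$ intersect. Otherwise $\Sigma_0$ would be the union of two proper closed invariant subsets, and would have only finitely many open invariant subsets. Nor is there a minimal nonempty one, for it would lie in all the others, and again there would be only finitely many. In particular $\Sigma_0$ has no isolated points.

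Take a cap $T=T(W,\P)$ of $C^*(\Sigma)$, so that $T/J=C^*(\Sigma_0)$. There is a nonempty trap $U_0$ of $\Sigma_0$ such that $I(O(U_0))$ lies in the kernel of each Busby map that is not injective. Choose such a trap with $r(U_0)$ least. By \eqref{add}, $U_0$ is solenoidal.

Let $T_1\subset T$ and $B_1\subset C^*(\Sigma)$ be the preimages of $I(O(U_0))$. Then $T_1$ is a cap of $B_1$ whose Busby maps are injective or zero. Its quotient $T_1/J$ is Morita equivalent to $C^*(U_0)$, and its ideal is Morita equivalent to $C^*(W)$. By Proposition~\ref{berg} and Lemmas~\ref{ext} and \ref{glue}, $B_1\in\G$.

Finally, $B_1=I(O(W_1))$ for a trap $W_1$ of $\Sigma$. The section $\Sigma\setminus O(W_1)$ is a proper closed invariant subset of $\Sigma_0$, so it has finitely many open invariant subsets. By \eqref{step}, $C^*(\Sigma)\in\G$.
\end{proof}

Two unital graph algebras are stably isomorphic iff their ordered reduced filtered K-theories are isomorphic, and they are isomorphic iff there is such an isomorphism preserving the class of the unit \cite[\S3]{ERRS}. Every graph algebra has nuclear dimension at most two, by a recent theorem of Evington, Faurot and Schafhauser \cite[Thm.~B]{EFS}. This gives the following.

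\begin{corollary}\label{cons}
For the maps in Theorem~\ref{main}(2), ordered reduced filtered K-theory together with the class of the unit is a complete invariant for $O_\tau$. For the maps in Theorem~\ref{main}(1), $O_\tau$ has nuclear dimension at most two.
\end{corollary}

\section{Continuous maps}

\begin{lemma}\label{per}
If $\tau$ is continuous and has no homtervals, then every layer contains a periodic point.
\end{lemma}

\begin{proof}
Suppose the layer $\Sigma=U\setminus O(U')$ has none. The measure $\mu$ of Proposition~\ref{layer}(2) has no atoms, since orbits are infinite. So $m=\pi_*\mu$ has no atoms, and its support is $\pi\Sigma$. Since $\sigma K\cap\Sigma=\sigma(K\cap\Sigma)$ for $K\subset U$, the map $\tau$ takes $m$-null subintervals of $\pi U$ to $m$-null intervals.

The set $\pi U$ is a finite union of closed intervals, and $\tau$ maps it into itself. By continuity, some component $K$ that meets $\pi\Sigma$ satisfies $\tau^kK\subset K$ for some $k\geq1$. Let $p\in K$ be fixed by $\tau^k$. Let $Z$ be the set of $y\in\Sigma$ such that $\pi y\in K$ and the interval between $p$ and $\pi y$ is $m$-null. Then $Z$ is nonempty, since it contains the points over a nearest point of $\pi\Sigma\cap K$ to $p$. It is finite, since no point of $\pi\Sigma$ is interior to a null interval. By the intermediate value theorem, $\sigma^kZ\subset Z$. So $Z$ contains a periodic point, a contradiction.
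\end{proof}

\begin{theorem}\label{cont}
Let $\tau$ be continuous and piecewise monotonic. Then $O_\tau$ is Morita equivalent to a graph C*-algebra iff $\tau$ has no homtervals. It is isomorphic to a graph C*-algebra iff, in addition, $X$ has only finitely many open invariant subsets.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{main} and Lemma~\ref{per}.
\end{proof}

\begin{example}
A quadratic map $\tau(x)=kx(1-x)$ has homtervals iff it has a periodic orbit that attracts from at least one side, cf.\ \cite[\S6]{DS}. So $O_\tau$ is Morita equivalent to a graph algebra iff there is no such orbit.

This includes the infinitely renormalizable maps, such as the Feigenbaum map. For these, the cycles of periodic intervals bounded by the critical orbit give traps $U_j$ in which every period is a multiple of some $p_j$, with $p_j\to\infty$. Each $U_j$ contains a layer, and hence a periodic point. So infinitely many of the basins $O(U_j)$ are distinct. Thus $O_\tau$ is Morita equivalent to a graph algebra, but is not isomorphic to one.
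\end{example}

\section{Interval translation maps}

Invertible layers arise from minimal interval exchange maps. We finish by showing that the AF case of Proposition~\ref{layer} also occurs.

\begin{example}\label{itm}
Let $\tau$ be a translation on each interval of monotonicity, and suppose that no interval consists of periodic points. Then $\sigma$ has no periodic points. There are no homtervals either, since $\sigma$ preserves the lengths of the components of $X$, so that a nontrivial component would be eventually periodic.

Lebesgue measure lifts to a measure of full support on $X$ that is preserved by each branch. If $W$ is a trap, then by Proposition~\ref{natural} its basin is a disjoint union of clopen sets, each with the same measure as one of finitely many sinks. There can be only finitely many of these sets, so every open invariant set is clopen. By Proposition~\ref{traps}, $X$ is therefore a finite disjoint union of clopen invariant layers.

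By Proposition~\ref{layer}, $O_\tau$ is a finite direct sum of simple algebras, each of which is AF or Morita equivalent to the crossed product of a Cantor minimal system. If the sets $\sigma^kX$ are strictly decreasing, then some summand is AF. This happens for the map of Boshernitzan and Kornfeld \cite{BK}, whose iterated images shrink to a Cantor set.
\end{example}

\end{document}
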